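\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\conn}{\mathrm{conn}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The lowest Landau level Ginzburg--Landau series]{Borel summability and sharp large-order asymptotics for the lowest Landau level Ginzburg--Landau model}
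\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near the upper critical field, thermal fluctuations of a type II superconductor are described by the Ginzburg--Landau functional restricted to the lowest Landau level. The quantitative theory of the resulting vortex liquid rests on a divergent high temperature series, introduced by Ruggeri and Thouless in 1976 and routinely resummed by Borel's method. Its growth was studied by Br\'ezin, Fujita and Hikami in 1990, but both the growth law and the summability have remained heuristic. In this paper we settle both questions, in dimensions two and three. We prove that the series is Borel summable to the infinite volume free energy, and that its $n$th coefficient is asymptotic in modulus to $C_2\,2^n\,\Gamma(n+\frac32)$ for films and to $C_3\,(\frac32)^n\,\Gamma(n+2)$ for bulk samples, with explicit constants. The main ingredient is the Matrix-Tree theorem, which turns the oscillatory Feynman integrals into negative moments of the number of spanning trees of a random directed graph. Along the way we determine the harmonic mean of the number of Euler tours of a random $2$-in, $2$-out digraph.
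\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a superconducting film ($d=2$) or bulk sample ($d=3$) in a strong constant magnetic field. In the lowest Landau level approximation, and in suitable units, the order parameter $\psi$ has the formal Gibbs weight $e^{-\mathcal H(\psi)}$, where
\[
\mathcal H=\int |\psi|^2+g|\psi|^4\quad(d=2),\qquad
\mathcal H=\int \tfrac12|\partial_t\psi|^2+\tfrac12|\psi|^2+g|\psi|^4\quad(d=3).
\]
Here $t$ is the coordinate along the field. In the transverse coordinate $z\in\C$, the function $e^{|z|^2/2}\psi$ is constrained to be entire. Small $g>0$ corresponds to high temperature.

To make this precise, let $\X=\C\times\R^{d-2}$, with points $y=(z,t)$ and volume element $\mathrm dy=\pi^{-1}\mathrm d^2z\dd t$. When $d=2$ the variable $t$ is omitted throughout. Let $\phi_0,\phi_1,\dots$ be independent, centered, circular complex Gaussian processes with $\E\,\phi_k(t)\overline{\phi_k(t')}=e^{-|t-t'|}$. For $d=2$ they are standard complex Gaussian variables. Put
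\[
\psi(z,t)=\sum_{k\ge0}\phi_k(t)e_k(z),\qquad e_k(z)=\frac{z^k}{\sqrt{k!}}\,e^{-|z|^2/2}.
\]
The covariance of this field is
\begin{equation}\label{cov}
\mathsf C(y,y')=\exp\big(z\overline{z'}-\tfrac12|z|^2-\tfrac12|z'|^2-|t-t'|\big).
\end{equation}
The free energy in a cube $\Lambda\subset\X$ is
\[
f_\Lambda(g)=-\frac1{|\Lambda|}\log\E\exp\Big(-g\int_\Lambda|\psi|^4\dd y\Big).
\]
As $\Lambda\uparrow\X$, its Taylor coefficients at $g=0$ converge to those of a formal series
\begin{equation}\label{series}
\hat f(g)=\sum_{n\ge1}(-1)^{n-1}a_ng^n,\qquad a_n>0.
\end{equation}
It is customary to absorb the Hartree--Fock correction into a new variable $x$, and to define coefficients $c_n$ by
\begin{equation}\label{RT}
\begin{aligned}
d=2:&\quad g=x(1-4x)^{-2},&\hat f&=-\log(1-4x)+\textstyle\sum_{n\ge1}c_nx^n,\\
d=3:&\quad g=x(1-8x)^{-3/2},&1+\hat f&=(1-8x)^{-1/2}\big(1+\textstyle\sum_{n\ge1}c_nx^n\big).
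\end{aligned}
\end{equation}
This is the Ruggeri--Thouless series. It begins with $-2,-1,\frac{38}9,\dots$ for $d=2$ and with $-2,-\frac12,\frac{19}{12},\dots$ for $d=3$.

The series has a long history. It was introduced in \cite{Th,RT}, where six terms were computed and its divergence was recognized. Br\'ezin, Fujita and Hikami \cite{BFH} extended it and took up the problem of its large-order behavior by non-rigorous methods. After \cite{HFL,HM}, thirteen terms are known for $d=2$ and nine for $d=3$; they are tabulated in \cite{LR1}. Borel--Pad\'e approximants of the series are the input on the liquid side in the theory of vortex lattice melting \cite{HFL,LR2,RL}, and their reliability has been debated \cite{WM}. Two assertions underlie this use of the series. The first is that its Borel sum exists and equals the free energy. The second is that its coefficients obey a growth law of the kind predicted by Lipatov's instanton method \cite{Lip}. To our knowledge, neither has been proved.

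Rigorous results are available for other models. Borel summability is known for the anharmonic oscillator and for $\phi^4$ fields; see for instance \cite{EMS,MR2}. The full large-order formula for the oscillator was proved in \cite{HS}. For $\phi^4$ fields, the works \cite{Sp,Br,MR1} identify the exponential rate in Lipatov's formula. Our model has no transfer operator or local kinetic energy in the transverse directions. Moreover its propagator \eqref{cov} is complex, so comparisons between volumes that rest on positivity of the propagator are unavailable.

\subsection{Results}
Our first result identifies the sum of the series.

\begin{theorem}\label{borel}
Let $d\in\{2,3\}$ and $\alpha\in(\pi/2,\pi)$. There are $g_0,C>0$ such that the functions $f_\Lambda$ extend analytically to the sector $\{0<|g|<g_0,\ |\arg g|<\alpha\}$, and converge there as $\Lambda\uparrow\X$ to a function $f$ satisfying
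\begin{equation}\label{gevrey}
\Big|f(g)-\sum_{n=1}^{N-1}(-1)^{n-1}a_ng^n\Big|\le C^NN!\,|g|^N\qquad(N\ge1).
\end{equation}
The Borel transform $B(s)=\sum_n(-1)^{n-1}a_ns^n/n!$ continues analytically to $\Re s>0$, and $f(g)=\int_0^\infty e^{-s}B(gs)\dd s$ for all small $g>0$. Likewise, $\sum c_nx^n$ is Borel summable, and for small $x>0$ its sum is related to $f$ by \eqref{RT}.
\end{theorem}

To state the main result, set
\[
\mu_j=\frac2{(j+1)(j+2)},\qquad
\Pi_2=\prod_{k\ge1}\frac1{1-2^{-k}},\qquad
\Pi_3=\prod_{k\ge1}\prod_{j\ge0}\frac1{1-2^{-k}\mu_j}.
\]
Numerically, $\Pi_2\approx3.463$ and $\Pi_3\approx9.69$.

\begin{theorem}\label{main}
As $n\to\infty$,
\begin{align*}
d=2:&\qquad a_n\sim\frac{2\Pi_2}{\sqrt\pi}\,2^n\,\Gamma\big(n+\tfrac32\big),&c_n&\sim(-1)^{n-1}e^{-4}a_n,\\
d=3:&\qquad a_n\sim\frac{36\,\Pi_3}{\pi}\Big(\frac32\Big)^n\Gamma(n+2),&c_n&\sim(-1)^{n-1}e^{-8}a_n.
\end{align*}
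In particular, the Borel transforms of both series have radius of convergence $1/2$ if $d=2$ and $2/3$ if $d=3$, with a singularity at $-1/2$ and $-2/3$ respectively.
\end{theorem}

The shape of these formulas is what the instanton method predicts, and we make no claim to the prediction.

\begin{remark}
For the coefficients in \cite{LR1}, the ratio of $c_n$ to its asymptotic expression is $0.79$, $0.84$, $0.87$, $0.89$ at $n=7,9,11,13$ when $d=2$. When $d=3$ it is $0.62$, $0.71$, $0.79$ at $n=5,7,9$. Both lists are consistent with a relative error of order $1/n$.
\end{remark}

\begin{remark}
Let $T$ be the number of Euler tours of a $2$-in, $2$-out digraph on $n$ vertices drawn from the configuration model. Its mean is $2^n/(2n)$. Creed and Cryan \cite{CC} found the variance and the limit law of such counts. By \eqref{an} below, the case $d=2$ of Theorem \ref{main} says that the mean of $T^{-1}\mathbf 1_{T>0}$ is asymptotic to $\Pi_2\cdot2n/2^n$. This does not follow from a limit law, since $T$ can be exponentially smaller than its mean.
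\end{remark}

\begin{remark}
The identification of the Borel sum with $f$ is a high temperature statement. We prove nothing about the melting transition, or about the convergence of Pad\'e approximants.
\end{remark}

\section{Preliminaries and key ideas}\label{sec2}

Throughout, $L=\log n$, and $C,c$ are positive constants that may change from line to line. We put $w=1$ if $d=2$ and $w=3/4$ if $d=3$.

A \emph{diagram} of order $n$ is a permutation $G$ of $[n]\times\{1,2\}$. We view it as a directed multigraph on $[n]$, with an edge from each outgoing slot $(u,i)$ to the incoming slot $G(u,i)$. We write $\bP,\bE$ for the uniform distribution on the $(2n)!$ diagrams, and $\conn$ for the event that $G$ is connected. Let $A$ be the adjacency matrix. The matrix $M=A/2$ is doubly stochastic; let $1=\lambda_1,\lambda_2,\dots,\lambda_n$ be its eigenvalues.

Let $T(G)$ be the number of spanning trees directed towards a given root. By the Matrix-Tree theorem it equals each principal cofactor of $2-A$. By the BEST theorem it is also the number of Euler tours. (See \cite{St} for both.)

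Wick's formula reads $\E\prod_v|\psi(y_v)|^4=\sum_G\prod_{u\to v}\mathsf C(y_u,y_v)$, and cumulants retain only the connected $G$. The transverse part of the product is $\exp(-z^{\mathsf T}(2-A)\bar z)$, which is invariant under a common shift of the $z_v$. For connected $G$, its integral with $z_1=0$ converges absolutely and equals $1/T(G)$. This gives the classical formula \cite{MT,RT}
\begin{equation}\label{an}
a_n=\frac1{n!}\sum_{G\text{ connected}}\frac{I(G)}{T(G)},\qquad
I(G)=\int_{t_1=0}\ \prod_{u\to v}e^{-|t_u-t_v|}\dd t_2\cdots\mathrm dt_n,
\end{equation}
with $I=1$ if $d=2$. Since $nT=\prod_{i\ge2}(2-2\lambda_i)$, we may rewrite it as
\begin{equation}\label{anY}
a_n=\frac{(2n)!}{n!}\,\frac{2n}{2^n}\,\bE[IY;\conn],\qquad Y=\frac{2^{n}}{2nT}=\prod_{i\ge2}\frac1{1-\lambda_i}.
\end{equation}

We will compare \eqref{anY} with a moment of a localized field. For $q=1-\e\in(0,1)$ and $\ell\ge1$, let
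\[
\psi_q=\sum_{k\ge0}q^{k/2}\phi_ke_k,\qquad V=\int_{\C\times[-\ell,\ell]}|\psi_q|^4\dd y .
\]
The covariance of $\psi_q$ is \eqref{cov} with $z\overline{z'}$ replaced by $qz\overline{z'}$. Hence
\begin{equation}\label{moment}
\E V^n=\sum_G\frac{I_\ell(G)}{\det(2-qA)}=\frac{(2n)!}{2^n\e}\,\bE[I_\ell Y_q],\qquad Y_q=\prod_{i\ge2}\frac1{1-q\lambda_i}>0,
\end{equation}
where $I_\ell$ is the integral of $\prod_{u\to v}e^{-|t_u-t_v|}$ over $[-\ell,\ell]^n$. We set $\mathsf v=2\ell$ if $d=3$, and $I_\ell=\mathsf v=1$ if $d=2$. The sum in \eqref{moment} includes disconnected diagrams.

Next we record three classical facts. The first is Carlen's inequality \cite{Ca}:
\begin{equation}\label{carlen}
\int_\C\Big|\sum_k\zeta_ke_k\Big|^4\frac{\mathrm d^2z}\pi\le\frac12\Big(\sum_k|\zeta_k|^2\Big)^2 .
\end{equation}
The other two are needed for $d=3$. They concern $H=H^1(\R;\C)$ with the inner product $\langle h_1,h_2\rangle=\frac12\int(\overline{h_1'}h_2'+\overline{h_1}h_2)$, which is the Cameron--Martin space of each $\phi_k$. Let $Q=\frac{\sqrt3}2\sech$ and $Q_a=Q(\cdot-a)$. One checks that
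\[
\|Q\|_H=1,\qquad\langle Q_a,h\rangle=w^{-1}\!\int Q_a^3h,\qquad\kappa^2:=\|Q'\|_H^2=\tfrac35 .
\]
\begin{itemize}
\item[(F1)] We have $\int|h|^4\le w\|h\|_H^4$. If $\|h_m\|_H\to1$ and $\int|h_m|^4\to w$, then the $H$-distance from $h_m$ to $\{e^{i\theta}Q_a:\theta,a\in\R\}$ tends to zero \cite{Na,Lio}.
\item[(F2)] The form $w^{-1}\int Q^2|h|^2=\int\sech^2|h|^2$ is diagonal in an orthonormal basis $(h_j)_{j\ge0}$ of $H$ consisting of real functions, with eigenvalues $\mu_j$. Here $h_0=Q$ and $h_1=-Q'/\kappa$. This is the P\"oschl--Teller problem, and $h_j$ is a multiple of the Legendre function $P^1_{j+1}(\tanh t)$.
\end{itemize}
By Minkowski's inequality, (F1) gives
\begin{equation}\label{vector}
\int\Big(\sum_k|u_k|^2\Big)^2\le w\Big(\sum_k\|u_k\|_H^2\Big)^2 .
\end{equation}

Finally, we need a rough moment bound, which is proved in the Appendix.

\begin{lemma}\label{rough}
Let $u_j$ be $\ell^2$-valued functions on a finite measure space $(\Omega,\nu)$. Assume that $\sum_j|u_j|^2\le v$ and $\|\sum_j\zeta_ju_j\|_{L^4}^4\le w_0(\sum_j|\zeta_j|^2)^2$ for all scalars $\zeta_j$. Let $X=w_0^{-1/2}\|\sum_j\xi_ju_j\|_{L^4}^2$, with independent standard complex Gaussians $\xi_j$. If $D\ge\max\{1,3v\sqrt{\nu(\Omega)/w_0}\}$, then for $m\in\mathbb N$ and $0\le\lambda<1$,
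\[
\E X^m\le m!\min\{D^m,(m+1)^D\},\qquad\E e^{\lambda X}\le(1-\lambda)^{-D}.
\]
\end{lemma}

\subsection{Key idea}
The moment \eqref{moment} can be evaluated by Laplace's method when $\ell$ and $1/\e$ are powers of $\log n$. The difficulty is that $a_n$ is defined by sending the volume to infinity \emph{before} $n$. We exchange these limits one diagram at a time. A typical diagram is an expander, so its Feynman integral lives in a region of polylogarithmic size and does not feel the cutoffs.

It remains to show that rare diagrams cannot dominate, although their amplitudes can be exponentially larger than the typical one. Spanning trees give control in both directions of space. Across the field, removing a vertex splits $T$ into two terms, and convexity then bounds the negative moments of $T$. Along the field, the integrand of $I(G)$ is a mixture of Gaussian free fields on $G$, whose partition functions are tree polynomials. This shows that a diagram with a bottleneck of size $b$ has length about $\sqrt b$. Such diagrams gain at most a factor $\exp(C\sqrt b\log^2n)$ in mean square, but have probability $e^{-cb}$.

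\subsection{Organization of the article}
Section \ref{sec3} evaluates the localized moment. Section \ref{sec4} contains the estimates on random diagrams. Section \ref{sec5} combines them to prove Theorem \ref{main}. Theorem \ref{borel} is proved in Section \ref{sec6}, which is independent of Sections \ref{sec3}--\ref{sec5}.

\section{Moments of the localized field}\label{sec3}

Let $\Theta_n=\Pi_2$ if $d=2$, and $\Theta_n=18\,\Pi_3\sqrt{n/\pi}\,w^n$ if $d=3$.

\begin{proposition}\label{laplace}
For any sequences $\ell\sim L^4$ and $\e\sim L^{-31}$, we have $\bE[I_\ell Y_q]\sim\mathsf v\,\Theta_n$.
\end{proposition}

\begin{proof}
We treat $d=3$ and describe the simplifications for $d=2$ at the end. Let $W=2V/w$. By \eqref{moment}, we must show that
\begin{equation}\label{goal}
\E W^n\sim(2n)!\cdot2\ell\cdot18\,\Pi_3\sqrt{n/\pi}\cdot\e^{-1}.
\end{equation}
Call a contribution \emph{negligible} if it is $o((2n)!)$. Put
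\[
\omega(t)=\min\{1,e^{2\ell-|t|}\},\qquad\|h\|^4=\int|h|^4\omega,\qquad\phi=\phi_0,\qquad\rho^2=\sum_{k\ge1}q^k|\phi_k|^2 .
\]
Let $W^*\ge W$ be defined like $W$, with $\omega$ in place of $\mathbf 1_{[-\ell,\ell]}$. Fix a small $\delta>0$. Constants multiplying $\delta$ will not depend on it. In every use of Lemma \ref{rough} in this proof, $D$ may be taken to be a fixed power of $L$.

\medskip\noindent\emph{Step 1: localization.} Let $\mathcal T$ be the event that $\|\rho\|\le n^{1/100}$ and
\[
\|\phi-\sqrt{2n}\,e^{i\theta}Q_{a_0}\|\le\delta^2\sqrt n\quad\text{for some $\theta\in\R$ and $|a_0|\le\ell$}.
\]
We claim that $\E[W^n;\mathcal T^c]$ is negligible.

The variables $X=w^{-1/2}\|\phi\mathbf 1_{[-\ell,\ell]}\|^2$ and $X'=w^{-1/2}\|\rho\|^2$ are independent, and $W\le(X+X')^2$ by \eqref{carlen}. By \eqref{vector}, Lemma \ref{rough} applies to $X$ and to $X'/q$. Thus
\[
\E e^{(1-1/n)X}\le n^D,\qquad\E e^{(1+\e)X'}\le\e^{-2D}.
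\]
The function $s^{2n}e^{-(1-1/n)s}$ is at most $C(2n)!$ on $[0,\infty)$. So the event $\|\rho\|>n^{1/100}$ contributes at most $C(2n)!\,n^D\e^{-2D}\exp(-\e n^{1/50})$, which is negligible. Fix $\delta'>0$. The same function is at most $C(2n)!\,e^{-c(\delta')n}$ when $|s-2n|\ge\delta'n/2$. Hence we may also assume $|X-2n|\le\delta'n$, and then $W^n\le(2n)^{2n}e^{\delta'n+o(n)}$.

Since $\E\|\phi\|^4\le C\ell$, we have $\P(\|\phi\|\le CL)\ge1/2$. By the Gaussian isoperimetric inequality \cite{Bo}, outside an event of probability $e^{-2n(1+\delta')}$ we can write
\[
\phi=\sqrt{2n}\,h+\tilde h,\qquad\|h\|_H^2\le1+\delta',\quad\|\tilde h\|\le CL .
\]
By the last bound on $W^n$, the exceptional event is negligible. On its complement $\int_{-\ell}^\ell|h|^4\ge w(1-2\delta')$. If $\delta'$ is small enough, (F1) gives $\|h-e^{i\theta}Q_{a_0}\|_H\le\delta^2/2$ for some $\theta,a_0$. More than half of $\int Q_{a_0}^4$ then comes from $[-\ell,\ell]$, so $|a_0|\le\ell$. The claim follows.

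\medskip\noindent\emph{Step 2: integrating over the center.} For $|a|\le\ell+2$ let $\xi(a)=w^{-1}\int Q_a^3\phi$ and $F(a)=\frac{\mathrm d}{\mathrm da}|\xi(a)|$. Let $\cE_a$ be the event
\[
\big||\xi(a)|^2-2n\big|\le\delta n,\quad\|\phi-\xi(a)Q_a\|\le\delta\sqrt n,\quad|F(a)|\le1,\quad\|\rho\|\le n^{1/100}.
\]
Let $\mathcal M$ be the Lebesgue measure of the set of $a\in[-\ell-1,\ell+1]$ for which $\cE_a$ holds, and let $m_0=2/(\kappa^2\sqrt{2n})$. We claim that
\begin{equation}\label{window}
\mathcal M\le(1+C\delta)m_0\ \text{ always},\qquad\mathcal M\ge(1-C\delta)m_0\ \text{ on }\mathcal T.
\end{equation}

By H\"older's inequality, $|\int h\,\partial_a^iQ_a^3|\le C\|h\|$ for $i\le2$. Also $\langle Q_a,Q\rangle=1-\frac12\kappa^2a^2+O(a^4)$. Suppose that $\cE_{a_1}$ holds. Then, near $a_1$, we have $\xi(a)=\xi(a_1)\langle Q_a,Q_{a_1}\rangle+O(\delta\sqrt n)$, and this may be differentiated twice. Hence
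\begin{equation}\label{slope}
F'(a)=-\kappa^2\sqrt{2n}\,(1+O(\delta))\qquad\text{for }|a-a_1|\le C\delta .
\end{equation}
If $\cE_a$ holds too, then $\|\xi(a)Q_a-\xi(a_1)Q_{a_1}\|\le2\delta\sqrt n$, which forces $|a-a_1|\le C\delta$. So \eqref{slope} gives the first bound in \eqref{window}.

On $\mathcal T$, the same argument gives \eqref{slope} around $a_0$, together with $F(a_0)=O(\delta^2\sqrt n)$. Thus $|F|\le1$ on an interval of length $(1+O(\delta))m_0$ lying within $O(\delta^2)$ of $a_0$. On this interval the first two conditions of $\cE_a$ hold with $O(\delta^2)$ in place of $\delta$. This gives the second bound.

Step 1 and \eqref{window} yield
\begin{align}
\E W^n&\le\frac{1+C\delta}{m_0}\int_{|a|\le\ell+1}\E[(W^*)^n;\cE_a]\dd a+o((2n)!),\label{up}\\
\E W^n&\ge\frac{1-C\delta}{m_0}\int_{|a|\le\ell-L^2}\E[W^n;\cE_a]\dd a.\label{low}
\end{align}

\medskip\noindent\emph{Step 3: the Gaussian fluctuations.} We show that both integrands are asymptotic, uniformly in $a$, to
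\begin{equation}\label{local}
(2n)!\cdot\frac2{\kappa\sqrt\pi}\cdot\sqrt{30}\cdot\frac{3\Pi_3}\e .
\end{equation}
Since $\kappa\sqrt{60}=6$, this gives \eqref{goal} on letting $\delta\to0$.

Write $\widetilde W$ for $W^*$ in the setting of \eqref{up} and for $W$ in that of \eqref{low}. With $\xi(a)=re^{i\theta}$, expand
\[
\phi=e^{i\theta}(rQ_a+\eta),\qquad\eta=\sum_{j\ge1}\zeta_jh_j(\cdot-a),\qquad\phi_k=\sum_{j\ge0}\zeta_{jk}h_j(\cdot-a)\quad(k\ge1).
\]
The $\zeta_j$ and $\zeta_{jk}$ are independent standard complex Gaussians, independent of $r$. The variable $r^2$ is standard exponential, and $F(a)=\kappa\Re\zeta_1$.

Let $\chi=\psi_q-\phi e_0$. In the expansion of $\int|\phi e_0+\chi|^4\,\mathrm d^2z/\pi$, the terms linear in $\chi$ and those containing only $\chi^2$ or $\bar\chi^2$ vanish by rotation invariance. Since $\int|e_0e_k|^2\,\mathrm d^2z/\pi=2^{-k-1}$, \eqref{carlen} gives
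\[
2\int|\psi_q|^4\frac{\mathrm d^2z}\pi=|\phi|^4+4|\phi|^2\sum_{k\ge1}(q/2)^k|\phi_k|^2+O(|\phi|\rho^3+\rho^4).
\]
Insert the expansion of $\phi$ and integrate in $t$. We have $Q_a^4/\omega\le Ce^{-3|t-a|}$, and the cutoff equals $1$ within distance $L^2$ of $a$. So on $\cE_a$ the cutoff can be removed from all terms containing $Q_a^2$, at a cost $O(n^2e^{-cL^2})$. As $\int Q_a^3\eta=0$, (F2) shows that on $\cE_a$
\begin{equation}\label{expand}
\widetilde W=r^4+2r^2\cQ+O\big(r\|\eta\|^3+r\|\rho\|^3+1\big),
\end{equation}
where $\cQ=\cQ_0+\cQ_1$ and
\[
\cQ_0=\sum_{j\ge1}\mu_j\big(3(\Re\zeta_j)^2+(\Im\zeta_j)^2\big),\qquad
\cQ_1=\sum_{k\ge1}\sum_{j\ge0}2(q/2)^k\mu_j|\zeta_{jk}|^2 .
\]
Note that $\cQ_0\le C\|\eta\|^2$ and $\cQ_1\le C\|\rho\|^2$. In particular, on $\cE_a$,
\[
\widetilde W^n\le r^{4n}\exp\big((1+\delta)\cQ_0+C\delta\|\eta\|^2+Cn^{1/50}\big).
\]
The condition $|F(a)|\le1$ bounds $\Re\zeta_1$. All other coefficients of $\cQ_0$ are at most $1/2$, and they are summable. H\"older's inequality with exponents $3/2$ and $3$, and Lemma \ref{rough} for $\eta$, therefore give
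\[
\E\big[e^{(1+\delta)\cQ_0+(C\delta+c)\|\eta\|^2};|F(a)|\le1\big]\le C2^D
\]
for small $\delta$ and $c$. Moreover $\E r^{4n}=(2n)!$, and the region $|r^2-2n|>n^{2/3}$ carries a fraction at most $e^{-cn^{1/3}}$ of this. So the parts of $\cE_a$ where $\|\eta\|>n^{1/20}$ or $|r^2-2n|>n^{2/3}$ are negligible. On the remaining part, \eqref{expand} gives $\widetilde W^n=(1+o(1))r^{4n}e^{\cQ}$ uniformly. Hence
\[
\frac{\E[\widetilde W^n;\cE_a]}{(2n)!}=(1+o(1))\,\E\big[e^{\cQ};|F(a)|\le1,\ \|\eta\|\le n^{1/20},\ \|\rho\|\le n^{1/100}\big]+o(1).
\]
By Lemma \ref{rough}, the last two conditions fail with probability at most $e^{-cn^{1/50}}$. Also $\E[e^{(1+\e)\cQ};|F(a)|\le1]\le C\e^{-2}$. By H\"older's inequality, dropping the two conditions changes the expectation by $o(1)$. Finally, since $3\mu_1=1$,
\[
\E[e^{\cQ};|F(a)|\le1]=\frac2{\kappa\sqrt\pi}\prod_{j\ge2}(1-3\mu_j)^{-\frac12}\prod_{j\ge1}(1-\mu_j)^{-\frac12}\prod_{k\ge1,\,j\ge0}\big(1-2(q/2)^k\mu_j\big)^{-1}.
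\]
The first two products telescope:
\[
\prod_{j\ge2}\frac{(j-1)(j+4)}{(j+1)(j+2)}=\frac1{10},\qquad\prod_{j\ge1}\frac{j(j+3)}{(j+1)(j+2)}=\frac13 .
\]
In the third, the factor $(k,j)=(1,0)$ is $1/\e$. The other factors with $k=1$ have product tending to $3$, and those with $k\ge2$ have product tending to $\Pi_3$. This proves \eqref{local}.

\medskip
For $d=2$, all norms are absolute values and $r=|\phi|$. The first part of Step 1 reduces us to the event $|r^2-2n|\le\delta n$, $\rho\le n^{1/100}$. Step 2 is not needed. Step 3 applies with $\eta=0$ and $\cQ=\sum_{k\ge1}2(q/2)^k|\phi_k|^2$. It gives $\E W^n\sim(2n)!\,\E e^{\cQ}\sim(2n)!\,\Pi_2/\e$, as required.
\end{proof}

\section{Spanning trees on random diagrams}\label{sec4}

\subsection{Negative moments}
We start with an a priori bound over all connected diagrams. It rests on the standard vertex splitting identity for Euler tours, which was used for this model in \cite{HM}.

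\begin{lemma}\label{neg}
We have $\bE[Y^4;\conn]\le Cn^C$.
\end{lemma}

\begin{proof}
Let $S_n=\sum T(G)^{-4}$, summed over connected diagrams of order $n$, and let $u_n=16^nS_n/(2n)!$. It suffices to bound $u_n$ by a polynomial. Let $G$ be connected of order $n+1$, and consider its last vertex.

If this vertex carries a loop, erase the vertex and the loop, and merge the two other edges. This preserves the number of Euler tours, and each diagram of order $n$ arises from $8n$ diagrams $G$.

Otherwise there are two ways to join the incoming edges to the outgoing ones. They give diagrams $G',G''$ of order $n$, and $T(G)=T(G')+T(G'')$ because every tour makes one of the two choices. Under each of the maps $G\mapsto G'$ and $G\mapsto G''$, a diagram has $2n(2n-1)$ preimages. If $G'$ and $G''$ are both connected, convexity gives
\[
T(G)^{-4}\le2^{-5}\big(T(G')^{-4}+T(G'')^{-4}\big).
\]
If one of them is disconnected, it has two components $G_1,G_2$, each containing one merged edge, and $T(G)=T(G_1)T(G_2)$. Altogether,
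\[
S_{n+1}\le\Big(8n+\frac{2n(2n-1)}{16}\Big)S_n+2\sum_{k=1}^{n-1}\binom nk2k(2n-2k)S_kS_{n-k}.
\]
Using $\binom{2n}{2k}\ge\binom nk^2$, we obtain
\[
u_{n+1}\le\Big(1+\frac{32}n\Big)u_n+16\sum_{1\le k\le n/2}\binom nk^{-1}u_ku_{n-k}.
\]

Let $U_n=\max_{k\le n}u_k$. Since $T\ge1$, we have $u_k\le16^k$. The terms with $k\le n/32$ therefore sum to at most $U_n\sum_{k\le n/32}(16k/n)^k\le64U_n/n$. In the other terms $\binom nk\ge2^{n/32}$. Hence, whenever $u_k=O(R^k)$,
\[
U_{n+1}\le(1+C_0/n)U_n+O\big(n(2^{-1/32}R)^n\big),
\]
with $C_0$ absolute. It follows that $U_n=O(n^{C_0+2}\max\{1,2^{-1/32}R\}^n)$. If $R\le2^{1/32}$ we are done. Otherwise $u_k=O((2^{-1/64}R)^k)$, and we repeat the argument. Starting from $R=16$, this terminates after finitely many rounds.
\end{proof}

\subsection{Expansion and short cycles}
The next lemma uses standard arguments for random regular graphs, in the manner of \cite{Bol,BS}. For $S\subset[n]$, let $\partial S$ be the number of edges leaving $S$. It equals the number entering $S$. Given $\beta>0$, the \emph{bottleneck size} $b(G)$ is the least integer $b\ge1$ such that $\partial S\ge\beta|S|$ whenever $b<|S|\le n/2$.

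\begin{lemma}\label{random}
For a small absolute constant $\beta$, the following hold.
\begin{enumerate}
\item $\bP(b(G)>b)\le Ce^{-cb}$ for all $b\ge1$.
\item If $G$ is connected and $b(G)\le b$, then $\Re\lambda_i\le1-cb^{-2}$ for $i\ge2$, and the undirected diameter of $G$ is at most $C(b+L)$.
\item $\bE(\tr M^k)^m\le(4mk)^m$ whenever $mk\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|S|=r\le n/2$, then $\bP(\partial S=j)=\binom{2r}j\binom{2n-2r}j/\binom{2n}{2r}$. Also $\binom nr/\binom{2n}{2r}\le(r/n)^r$. So the probability that some set of size $r$ has $\partial S<\beta r$ is at most
\[
\Big(\frac rn\Big)^r\Big(\frac{2e}\beta\Big)^{\beta r}\Big(\frac{2en}{\beta r}\Big)^{\beta r}\le\big((2e/\beta)^{2\beta}2^{\beta-1}\big)^r\le(3/4)^r
\]
for small $\beta$. Now sum over $r>b$.

(2) Every $S$ with $|S|\le n/2$ has $\partial S\ge\min\{\beta,1/b\}|S|$. By Cheeger's inequality \cite{LP}, $\frac12(M+M^{\mathsf T})$ has spectral gap at least $cb^{-2}$. The $\lambda_i$, $i\ge2$, are the eigenvalues of $M$ on the orthogonal complement of the constants, so their real parts obey the stated bound. A ball gains at least one vertex per step. Once its size exceeds $b$, it grows by a factor $1+\beta/2$ per step until it exceeds $n/2$. This bounds the diameter.

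(3) The quantity $(n^{-1}\tr M^k)^m$ is the probability that $m$ independent $k$-step random walks with uniform starting points all end where they started. Run the walks one after another, revealing edges when they are first used. A walk starts at a previously visited vertex with conditional probability at most $2mk/n$. Otherwise no revealed edge enters its starting point, and each newly revealed edge does so with probability at most $2/(2n-mk)\le2/n$. Each walk thus closes with conditional probability at most $4mk/n$.
\end{proof}

Call $G$ \emph{good} if it is connected, $b(G)\le L^5$, and $\tr M^k\le L^{18}$ for $1\le k\le L^{12}$. Call it \emph{bad} if it is connected but not good. Lemma \ref{random} and Markov's inequality with $m=\lceil L^5\rceil$ give
\begin{equation}\label{pbad}
\bP(\text{bad})\le Ce^{-cL^5}.
\end{equation}

\begin{lemma}\label{transverse}
Let $\e=L^{-31}$ and let $n$ be large. Then $Y_q=(1+O(1/L))Y$ for good $G$, and $Y_q\le enY$ for all connected $G$.
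\end{lemma}

\begin{proof}
For $q\le r\le1$ we have $\frac{\mathrm d}{\mathrm dr}\log Y_r=\int_0^\infty h(s)\dd s$, where
\[
h(s)=e^{-s}\sum_{i\ge2}\lambda_ie^{sr\lambda_i}=\sum_{k\ge0}e^{-s}\frac{(sr)^k}{k!}\big(\tr M^{k+1}-1\big).
\]
Let $G$ be good. For $s\le L^{12}/4$, the second expression and the Poisson tail bound give $|h(s)|\le L^{18}+ne^{-cL^{12}}$. For larger $s$, the first expression and Lemma \ref{random}(2) give $|h(s)|\le ne^{-csL^{-10}}$. So $|\frac{\mathrm d}{\mathrm dr}\log Y_r|\le L^{30}$, which proves the first claim.

For the second, note that $-\log\det(1-rM)=\sum_kr^k\tr M^k/k$ increases with $r$. Also $|1-r\lambda_i|\ge r|1-\lambda_i|$, since $\Re\lambda_i\le1$. With $r=1-1/n\ge q$, we get $Y_q\le\det(1-rM)^{-1}\le nr^{1-n}Y\le enY$.
\end{proof}

\subsection{The length of a diagram}
Here $d=3$. We view the integral over vertex positions as the partition function of a Gaussian free field on the diagram, and evaluate it by the Matrix-Tree theorem. Ganguly and Nam \cite[Section 3]{GN} used this device to estimate moments of the critical Stochastic Heat Flow.

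\begin{lemma}\label{length}
Let $n\ge2$ and $\ell\ge1$. If $G$ is connected with diameter at most $\Delta$, then
\begin{equation}\label{sandwich}
(2\ell-C\sqrt\Delta\,L)\,I(G)\le I_\ell(G)\le2\ell\,I(G).
\end{equation}
Moreover, $\bE I_\ell^2\le w^{2n}(2n+1)^{C\ell}$.
\end{lemma}

\begin{proof}
Let $\E_G$ be the expectation for the probability density proportional to $\prod_{u\to v}e^{-|t_u-t_v|}$, with $t_1=0$. Then $I_\ell=I\cdot\E_G(2\ell-\osc t)_+$, where $\osc t=\max_vt_v-\min_vt_v$. So \eqref{sandwich} follows once $\E_G\osc t\le C\sqrt\Delta\,L$.

Discard the loops, which contribute $1$. For each other edge $e$, introduce a variable $\tau_e$ through
\[
e^{-|s|}=\int_0^\infty(2\pi\tau)^{-1/2}e^{-s^2/(2\tau)-\tau/2}\dd\tau .
\]
Given $(\tau_e)$, the vector $(t_v)$ is the Gaussian free field with conductances $1/\tau_e$, pinned at vertex $1$. By the Matrix-Tree theorem, the marginal density of $(\tau_e)$ is proportional to
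\[
\Big(\sum_{\mathsf T}\prod_{e\notin\mathsf T}\tau_e\Big)^{-1/2}\prod_ee^{-\tau_e/2},
\]
where $\mathsf T$ runs over undirected spanning trees. The first factor is non-increasing in each $\tau_e$. Hence $\tau_e$ exceeds $s$ with probability at most $e^{-s/2}$, and $\E_G\max_e\tau_e\le CL$. Given $(\tau_e)$, the variance of $t_v$ is the effective resistance between $1$ and $v$, which is at most $\Delta\max_e\tau_e$. The Gaussian maximal inequality now gives the required bound.

For the last claim, let $\Psi(s,t)=\sum_{i,j}\xi_{ij}h_i(s)h_j(t)$, with independent standard complex Gaussians $\xi_{ij}$. Its covariance is $e^{-|s-s'|-|t-t'|}$. By Wick's formula,
\[
\E\Big(\int_{[-\ell,\ell]^2}|\Psi|^4\Big)^n=(2n)!\,\bE I_\ell^2 .
\]
Using (F1) in $t$ and then \eqref{vector} in $s$, we see that Lemma \ref{rough} applies with $w_0=w^2$, $v=1$ and $D=C\ell$. Take $m=2n$ there.
\end{proof}

\section{From localized moments to connected diagrams}\label{sec5}

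From now on $\ell=L^4$ and $\e=L^{-31}$. Two lemmas remain.

\begin{lemma}\label{bad}
For large $n$, we have $\bE[IY;\mathrm{bad}]\le w^ne^{-cL^5}$.
\end{lemma}

\begin{lemma}\label{disc}
We have $\bE[I_\ell Y_q;\conn^c]=o(\bE[I_\ell Y_q])$.
\end{lemma}

We first deduce the main theorem from them.

\begin{proof}[Proof of Theorem \ref{main}]
A good diagram has diameter at most $CL^5$. By Lemmas \ref{transverse} and \ref{length}, $I_\ell Y_q=(1+o(1))\mathsf vIY$ uniformly over good diagrams, and $I_\ell Y_q\le en\mathsf vIY$ for bad ones. Since $\Theta_n\ge w^n$, Lemma \ref{bad} shows that bad diagrams contribute $o(\Theta_n)$ to $\bE[IY;\conn]$ and $o(\mathsf v\Theta_n)$ to $\bE[I_\ell Y_q]$. Lemma \ref{disc} and Proposition \ref{laplace} then give
\[
\bE[IY;\conn]\sim\Theta_n .
\]
Inserting this and $(2n)!/n!=4^n\Gamma(n+\frac12)/\sqrt\pi$ into \eqref{anY} gives the formulas for $a_n$.

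To pass to $c_n$, let $(p,\gamma,\gamma_0,R)$ be $(4,2,0,2)$ if $d=2$ and $(8,\frac32,\frac12,\frac32)$ if $d=3$. Comparing coefficients in \eqref{RT} gives
\[
(-1)^{n-1}c_n=\sum_{j=0}^{n-1}a_{n-j}\,p^j\binom{\gamma_0-\gamma(n-j)}j+O(8^n).
\]
The binomial coefficient has modulus at most $(2n)^j/j!$. By the formula for $a_n$, we have $a_{n-j}/a_n\le C(e/n)^j$, and $a_{n-j}/a_n\sim(Rn)^{-j}$ for fixed $j$. Dominated convergence yields
\[
\frac{(-1)^{n-1}c_n}{a_n}\longrightarrow\sum_{j\ge0}\frac{(-p\gamma/R)^j}{j!}=e^{-p\gamma/R},
\]
which is $e^{-4}$ for $d=2$ and $e^{-8}$ for $d=3$. The last assertion of the theorem follows from the root test and Pringsheim's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bad}]
For $d=2$ this follows from \eqref{pbad}, Lemma \ref{neg} and H\"older's inequality. Let $d=3$ and $b_j=2^jL^5$. Let $\mathcal B_0$ be the set of bad diagrams with $b(G)\le b_0$. For $j\ge1$, let $\mathcal B_j$ be the set of those with $b_{j-1}<b(G)\le b_j$. By \eqref{pbad} and Lemma \ref{random}(1), $\bP(\mathcal B_j)\le Ce^{-cb_j}$.

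On $\mathcal B_j$ the diameter is at most $Cb_j$. So \eqref{sandwich} gives $I\le I_{\ell_j}$ with $\ell_j=C\sqrt{b_j}\,L$. By H\"older's inequality and Lemmas \ref{neg} and \ref{length},
\[
\bE[IY;\mathcal B_j]\le(\bE I_{\ell_j}^2)^{1/2}\,\bE[Y^4;\conn]^{1/4}\,\bP(\mathcal B_j)^{1/4}\le w^n\exp\big(C\sqrt{b_j}\,L^2-cb_j\big).
\]
Since $\sqrt{b_j}\,L^2\le b_jL^{-1/2}$, summing over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{disc}]
Let $\mathfrak m_k=\E V^k$, with $\ell$ and $\e$ still determined by $n$. The weights $I_\ell/\det(2-qA)$ in \eqref{moment} are positive and factorize over components. So the disconnected diagrams contribute at most $\sum_{1\le k\le n/2}\binom nk\mathfrak m_k\mathfrak m_{n-k}$ to $\mathfrak m_n$.

By \eqref{carlen}, \eqref{vector} and Lemma \ref{rough} for the field $(q^{i/2}\phi_i)_{i\ge0}$,
\[
\mathfrak m_k\le(w/2)^k(2k)!\min\{D^{2k},(2k+1)^D\},
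\]
where $D$ is a fixed power of $L$. Since $\log(n-k)\sim L$ uniformly in $k\le n/2$, Proposition \ref{laplace} applies uniformly to $\mathfrak m_{n-k}$. It gives
\[
\frac{\mathfrak m_{n-k}}{\mathfrak m_n}\le C\,(w/2)^{-k}\,\frac{(2n-2k)!}{(2n)!}.
\]
The disconnected fraction of $\mathfrak m_n$ is thus at most
\[
C\sum_{1\le k\le n/2}\binom nk^{-1}\min\{D^{2k},(2k+1)^D\}\le C\sum_{1\le k\le\sqrt n}\Big(\frac{D^2}{\sqrt n}\Big)^k+Cn2^{-\sqrt n}(n+1)^D,
\]
which tends to zero.
\end{proof}

\section{Borel summability}\label{sec6}

We follow the loop vertex expansion of Rivasseau and Magnen \cite{Ri,MR2}. Constants may now depend on $\alpha$. Two classical results are used.

The first is Watson's theorem \cite{Ha,So}. Suppose that a function is analytic in a sector of half-opening $\alpha>\pi/2$ and satisfies bounds of the form \eqref{gevrey}. Then its Borel transform continues analytically to $|\arg s|<\alpha-\pi/2$, and the function equals the Borel sum for small $g>0$. In particular, it is determined by its coefficients.

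The second is the tree formula for Gaussian cumulants \cite{BK,AR}. Let $\sigma$ be a vector of independent $N(0,\tau)$ variables, and let $S$ be a smooth function whose derivatives of all orders grow at most polynomially. For $n\ge2$, the $n$th cumulant of $S(\sigma)$ is
\begin{equation}\label{tree}
\mathcal K_n=\tau^{n-1}\sum_{\mathsf T}\int_{[0,1]^{\mathsf T}}\E_{\tau,p}\Big[\prod_{\{u,v\}\in\mathsf T}(\nabla_u\cdot\nabla_v)\prod_{v=1}^nS(\sigma^v)\Big]\dd p .
\end{equation}
Here $\mathsf T$ runs over trees on $[n]$. The vectors $\sigma^1,\dots,\sigma^n$ are centered and jointly Gaussian, with $\mathrm{Cov}(\sigma^u,\sigma^v)=\tau p_{uv}\,\mathrm{Id}$, where $p_{vv}=1$ and $p_{uv}$ is the minimum of $p$ along the path from $u$ to $v$.

\begin{proof}[Proof of Theorem \ref{borel}]
We first show that $f_\Lambda$ is analytic in the sector and that, uniformly in $\Lambda$,
\begin{equation}\label{derivs}
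|f_\Lambda^{(N)}(g)|\le C^{N+1}(2N)!\qquad(N\ge0).
\end{equation}
Replace $\int_\Lambda$ by a Riemann sum $\nu\sum_y$ over a grid with cell volume $\nu\le1$. As the mesh tends to zero, the discretized free energy converges for $g>0$, by continuity of $\psi$. By Vitali's theorem it is enough to prove \eqref{derivs} uniformly in the mesh.

Write $\psi(y)=\langle k_y,\Phi\rangle$, where $\Phi$ is a standard complex Gaussian vector in a finite dimensional Hilbert space and the $k_y$ are unit vectors. Let $P_y$ be the orthogonal projection onto $k_y$. By Schur's test,
\begin{equation}\label{schur}
\Big\|\nu\sum_yP_y\Big\|\le\sup_y\nu\sum_{y'}|\mathsf C(y,y')|\le B_0,
\end{equation}
with $B_0\ge1$ independent of $\Lambda$ and of the mesh.

For $g=\tau e^{i\theta}$ with $|\theta|<\alpha$, let the $\sigma_y$ be independent $N(0,\tau)$ variables, and put
\[
\Sigma=ie^{i\theta/2}\sqrt{2\nu}\sum_y\sigma_yP_y,\qquad S(\sigma)=-\tr\log(1+\Sigma),\qquad\mathsf R=(1+\Sigma)^{-1}.
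\]
The matrix $\Sigma$ is $ie^{i\theta/2}$ times a Hermitian matrix. So the principal logarithm is defined, and $\|\mathsf R\|\le1/\cos(\alpha/2)$. For $g>0$, Gaussian integration shows that the partition function equals $\E e^{S}$. This expression and each cumulant $\mathcal K_n$ of $S$ are analytic in $g$.

Each derivative $\partial/\partial\sigma_y$ inserts one projection $P_y$ and one resolvent into a trace, and produces a factor of modulus $\sqrt{2\nu}$. If $\mathsf T$ has degrees $d_v$, the bracket in \eqref{tree} is therefore a sum of $\prod_v(d_v-1)!$ products of traces, each containing $2n-2$ resolvents. Differentiating $\E_{\tau,p}$ in $\tau$ inserts the operator $\frac12\sum_{u,v}p_{uv}\nabla_u\cdot\nabla_v$, with $0\le p_{uv}\le1$. Doing this $m$ times multiplies the number of terms by at most
\[
(2n-2)(2n-1)\cdots(2n-3+2m)\le4^{n+m}(2m)!.
\]

Let $n'=n-1+m$. Up to a factor of modulus at most $2^{n'}$, each resulting term has the form
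\begin{equation}\label{amp}
\nu^{n'}\sum_{y_1,\dots,y_{n'}}\ \prod_{e=(i\to j)}\langle k_{y_j},\mathsf R_ek_{y_i}\rangle ,
\end{equation}
where each $\mathsf R_e$ is a resolvent and the product runs over the edges of a diagram of order $n'$. This diagram is connected, because $\mathsf T$ links all the traces. By Lemma \ref{tour} in the Appendix, \eqref{amp} has modulus at most $C^{n'}|\Lambda|$.

Cayley's formula gives $\sum_{\mathsf T}\prod_v(d_v-1)!=(n-2)!\binom{2n-3}{n-1}\le4^nn!$. Hence
\[
\big|\partial_\tau^m\big(\tau^{1-n}\mathcal K_n/n!\big)\big|\le C^{n+m}(2m)!\,|\Lambda|\qquad(n\ge2,\ m\ge0).
\]
The same bound holds for $n=1$ and $\tau\le1$. Indeed, $\mathcal K_1=\E S$ vanishes at $\tau=0$, and for $m\ge1$ its $m$th derivative consists of $(2m-1)!$ terms of the form \eqref{amp}.

The function $\lambda\mapsto\E e^{\lambda S}$ is entire, since $S$ grows logarithmically. For small $\tau$, the series $\sum_n\lambda^n\mathcal K_n/n!$ converges for $|\lambda|\le2$, so its value at $\lambda=1$ is a logarithm of $\E e^S$. By Leibniz's rule, the $N$th derivative in $\tau$ of this logarithm is bounded by
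\[
|\Lambda|\sum_{j=0}^N\binom Nj\sum_{n>j}\binom{n-1}jj!\,\tau^{n-1-j}C^{n+N-j}(2N-2j)!\le|\Lambda|\,C_1^{N+1}(2N)!,
\]
provided that $\tau<g_0$ and $g_0$ is small. This proves \eqref{derivs}.

The derivatives $f_\Lambda^{(n)}(0+)/n!$ converge to $(-1)^{n-1}a_n$ as $\Lambda\uparrow\X$, because the integrals leading to \eqref{an} converge absolutely. By \eqref{derivs} and Montel's theorem, the family $(f_\Lambda)$ is normal. By Taylor's formula and $(2N)!\le4^NN!^2$, every limit point satisfies \eqref{gevrey}. Watson's theorem shows that there is only one limit point, and that it is the Borel sum. Letting $\alpha\uparrow\pi$ gives the analyticity of $B$ in $\Re s>0$.

Finally, bounds of the form \eqref{derivs} are preserved, on slightly smaller sectors, by analytic changes of variable tangent to the identity, and by sums and products with functions analytic at $0$. The assertion about $\sum c_nx^n$ thus follows from \eqref{RT} and Watson's theorem.
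\end{proof}

\section{Appendix}

We first prove the rough moment bound.

\begin{proof}[Proof of Lemma \ref{rough}]
By Fatou's lemma we may assume that there are finitely many $u_j$. Put $\Psi=\sum_j\xi_ju_j$ and $U=\|\Psi\|_{L^4}^4$, and regard $X=\sqrt{U/w_0}$ as a function of the real and imaginary parts of the $\xi_j$. It is homogeneous of degree two and has a Lipschitz gradient. By hypothesis $\sqrt X$ is $1$-Lipschitz, so $|\nabla X|^2\le4X$.

The second derivative of $U$ when $\Psi$ moves in a direction $u$ is at most $12\int|\Psi|^2|u|^2\dd\nu$. Summing over the directions $u_j$ and $iu_j$ gives $\Delta U\le24v\sqrt{U\nu(\Omega)}$. Hence $\Delta X\le\Delta U/(2\sqrt{w_0U})\le4D$. Euler's identity and Gaussian integration by parts give
\[
4m\,\E X^m=\E\Delta(X^m)\le\big(4mD+4m(m-1)\big)\E X^{m-1}.
\]
Thus $\E X^m\le D(D+1)\cdots(D+m-1)$, which implies all the stated bounds.
\end{proof}

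The last lemma is a variant of the bounds of Mingo and Speicher \cite{MS} for sums indexed by graphs. The notation is that of Section \ref{sec6}.

\begin{lemma}\label{tour}
Assume \eqref{schur}. For any connected diagram of order $n'$ and any matrices $\mathsf R_e$, the sum \eqref{amp} has modulus at most $|\Lambda|\,B_0^{n'-1}\prod_e\|\mathsf R_e\|$.
\end{lemma}

\begin{proof}
Let $\mathfrak h$ be the Hilbert space containing the $k_y$. Define $J:\mathfrak h\to\ell^2(\nu)\otimes\mathfrak h$ by $(Jh)(y)=P_yh$. Its adjoint is $J^*h=\nu\sum_yP_yh(y)$, and $\|J\|^2\le B_0$ by \eqref{schur}.

Fix $y_1$ and follow an Euler tour from vertex $1$, starting with the vector $k_{y_1}$. Along each edge $e$, apply $\mathsf R_e$ to the factor $\mathfrak h$. At the first visit to a vertex $i\ne1$, apply $J$; this creates a tensor factor $\ell^2(\nu)$ that records $y_i$. At the second visit to $i$, apply $J^*$ to that factor and $\mathfrak h$. At the intermediate visit to vertex $1$, apply $P_{y_1}$. At the end, take the inner product with $k_{y_1}$.

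The result is the sum over $y_2,\dots,y_{n'}$ in \eqref{amp}, with weight $\nu^{n'-1}$. Its modulus is at most $\|J\|^{2n'-2}\prod_e\|\mathsf R_e\|$. The remaining sum over $y_1$, with weight $\nu$, gives the factor $|\Lambda|$.
\end{proof}

\end{document}
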